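\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Leb}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Kak}{\mathrm{K}}

\title{Maximal Gaps for Dilates of Arbitrary Integer Sets\\ in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

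\begin{document}

\maketitle

\begin{abstract}
Let \(A\) be any set of \(N\) integers. For \(x\in\bbT^k\), let \(G(Ax)\) be the volume of the largest cube that misses \(Ax=\{ax:a\in A\}\). This volume is at least \(1/N\), while the second-moment method gives the upper bound \(N^{-1/2}\) in every dimension. We prove that, for \(k\ge2\), some \(x\) satisfies
\[
  G(Ax)\le C_kN^{-1+\eta_k},\qquad \eta_k=\frac1{1+2.48^{\,k-1}}.
\]
For every sequence of distinct integers and Lebesgue-almost every \(x\in\bbT^k\), the largest cube missed by the first \(N\) dilates has volume
\[
  O\bigl(N^{-1+1/k}\log N\bigr).
\]
We also show that \(\eta_k\) can be replaced by \(o(1)\) in some fixed dimension if and only if a higher-rank form of the arithmetic Kakeya conjecture holds.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write \(\bbT^k=\bbR^k/\bbZ^k\), and let \(\|\cdot\|\) be the distance to \(0\) induced by the maximum norm. The \emph{maximal gap} of a finite set \(Y\subset\bbT^k\) is
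\begin{equation}\label{eq:gap-def}
    G(Y)=\Bigl(2\max_{t\in\bbT^k}\min_{y\in Y}\|y-t\|\Bigr)^k,
\end{equation}
the volume of the largest open axis-parallel cube disjoint from \(Y\). It is invariant under translation of \(Y\), and comparing volumes gives \(G(Y)\ge1/\#Y\). We are interested in dilates
\[
    Ax=\{ax:a\in A\},\qquad A\subset\bbZ,\quad x\in\bbT^k.
\]
For a sequence \((a_n)_{n\ge1}\), put \(G_N(x)=G(\{a_1x,\ldots,a_Nx\})\).

For lacunary sequences the size of the gap is known. Peres and Yang~\cite{PY1,PY2} proved that \(G_N(x)\sim(\log N)/N\) for almost every \(x\), as for independent points. Much less is known without a growth condition, even if \(x\) may be chosen to suit the set. Define
\begin{equation}\label{eq:extremal}
    \cG_k(N)=\sup_{A\subset\bbZ,\ \#A=N}\ \min_{x\in\bbT^k}G(Ax).
\end{equation}
The question of how evenly an arbitrary set can be dilated is attributed to Koml\'os in~\cite{KRS}. On the circle, the work of Alon--Peres~\cite{AP} and Konyagin--Ruzsa--Schlag~\cite{KRS} gives
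\[
    \frac{\log N}{N}\ll\cG_1(N)\ll N^{-1/2}.
\]
The upper bound comes from pairwise independence, and that argument yields the same exponent \(1/2\) for every \(k\). Our main result improves the exponent in each dimension \(k\ge2\), and shows that it approaches the optimal value \(1\) exponentially fast.

\begin{theorem}\label{thm:best}
    For every \(k\ge2\) there is a constant \(C_k\) such that
    \begin{equation}\label{eq:best}
        N^{-1}\le\cG_k(N)\le C_kN^{-1+\eta_k},
        \qquad \eta_k=\frac1{1+2.48^{\,k-1}}.
    \end{equation}
\end{theorem}

For \(k=2,3,5,10\), the exponent \(1-\eta_k\) exceeds \(0.71\), \(0.86\), \(0.97\), \(0.9997\), respectively. The proof also applies to arbitrary subsets of the circle, which is the setting of~\cite{AP}.

\begin{theorem}[Simultaneous dilations]\label{thm:glasner}
    Let \(k\ge2\), \(\gamma>0\) and \(0<\varepsilon<1/2\). If a finite set \(X\subset\bbT\) satisfies
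    \[
        \#X\ge C_{k,\gamma}\,\varepsilon^{-k(1+2.48^{\,1-k})-\gamma},
    \]
    then there are integers \(n_1,\ldots,n_k\) such that \(\{(n_1x,\ldots,n_kx):x\in X\}\) is \(\varepsilon\)-dense in \(\bbT^k\).
\end{theorem}

At least \((2\varepsilon)^{-k}\) points are necessary here. The dilations produced by these two theorems are very special. For typical dilations, a different argument gives an exponent that still tends to \(1\).

\begin{theorem}[Typical dilations]\label{thm:typical}
    Let \(k\ge2\), and let \((a_n)_{n\ge1}\) be any sequence of distinct integers. For Lebesgue-almost every \(x\in\bbT^k\) and all sufficiently large \(N\),
    \begin{equation}\label{eq:typical}
        G_N(x)\le C_k\,N^{-1+1/k}\log N.
    \end{equation}
\end{theorem}

Finally, we identify what is needed to remove \(\eta_k\) from~\eqref{eq:best}. For a prime \(p\), a vector \(u\in\bbF_p^r\) and \(L\ge1\), put
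\[
    P_L(u)=\{c_1u_1+\cdots+c_ru_r:\ c_i\in\bbZ,\ |c_i|\le L\}\subset\bbF_p.
\]
Consider the following statement.
\begin{quote}
\(\Kak(r)\): For every \(\varepsilon>0\) and all sufficiently large primes \(p\), a set \(E\subset\bbF_p\) that contains a translate of \(P_{p^\varepsilon}(u)\) for every \(u\in\bbF_p^r\) has at least \(p^{1-\varepsilon}\) elements.
\end{quote}
The statement becomes weaker as \(r\) grows, and the arithmetic Kakeya conjecture of Katz and Tao implies \(\Kak(1)\); see Section~\ref{sec:progressions}.

\begin{theorem}[The optimal exponent]\label{thm:kakeya}
    For every \(k\ge2\),
    \[
        \Kak(k-1)\quad\Longrightarrow\quad
        \cG_k(N)=N^{-1+o(1)}\quad\Longrightarrow\quad\Kak(k+1).
    \]
    In particular, the arithmetic Kakeya conjecture implies \(\cG_k(N)=N^{-1+o(1)}\) for all \(k\ge2\).
\end{theorem}

\begin{remark}
Theorems~\ref{thm:best}--\ref{thm:typical} are unconditional, but they do not settle Koml\'os's problem. We obtain nothing new for \(k=1\), and in a fixed dimension we reach the exponent \(1\) only conditionally. Theorem~\ref{thm:typical} improves on the second-moment exponent only for \(k\ge3\).
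\end{remark}

\subsection{Related work and comparison}

Upper bounds for the gaps of lacunary dilates were proved by Chow--Technau~\cite{CT} and Stefanescu~\cite{Stefanescu}. Peres and Yang found the correct order in~\cite{PY1}, and the sharp constant in all dimensions in~\cite{PY2}. These proofs depend on the separation of scales between distant terms. It is also shown in~\cite{PY2} that \(NG_N(x)/\log N\) can be almost surely unbounded for a non-lacunary sequence. For arbitrary sequences, the first thing to determine is the power of \(N\).

Glasner~\cite{Glasner} proved that every infinite subset of \(\bbT\) has an \(\varepsilon\)-dense integer dilate. By Berend--Peres~\cite{BP} and Alon--Peres~\cite{AP}, the number of points needed is \(\varepsilon^{-2+o(1)}\). This agrees with the formula of Theorem~\ref{thm:glasner} at \(k=1\). Kelly and L\^e~\cite{KL} extended the Fourier method of~\cite{AP} to homomorphisms between tori of any dimension. With target \(\bbT^k\), the diagonal terms in that method already require \(\varepsilon^{-2k}\) points.

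Several of our tools come from other covering problems. Rogers~\cite{Rogers} squared the uncovered density of a lattice arrangement by adding one dimension and one well-chosen translation. Similar iterations occur in Bourgain's work on \((n,k)\)-Besicovitch sets~\cite{Bourgain91} and in linear hashing~\cite{ADMPT}. Pohoata and Zakharov~\cite{PZ} strengthened and iterated the sum--difference inequalities of Katz and Tao~\cite{KT99,KT02}. The estimates in Section~\ref{sec:progressions} are counting versions of that idea, and we prove them in the form we need. The use of finite field Kakeya sets to pass from an almost covering to a covering is due to Ordentlich, Regev and Weiss~\cite{ORW}, who applied it to lattice coverings by convex bodies. The proof of Theorem~\ref{thm:typical} follows this strategy.

Statements like \(\Kak(1)\) go back to Bourgain's work on Montgomery's conjecture~\cite{BourgainM}; see Green--Ruzsa~\cite{GR} for the arithmetic Kakeya conjecture. What is new here is the passage from these covering arguments to dilates of a prescribed set with no structure, together with the converse implication in Theorem~\ref{thm:kakeya}.

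\subsection{Overview of the method and organization}

Each upper bound is obtained in two stages. A random dilation first makes the proportion of empty cells small. A homomorphism of tori, chosen afterwards, then removes the remaining holes. Section~\ref{sec:elementary} contains the first stage and a lemma on lattices used in the second.

For Theorem~\ref{thm:best}, the first stage takes place on the circle, divided into \(p\) cells. The empty cells form a sparse set \(E\subset\bbF_p\). In Section~\ref{sec:progressions} we show that, for at least half of all \(u\in\bbF_p^{k-1}\), the set \(E\) contains no translate of \(P_L(u)\), where \(L\) is a constant. Each of the \(k-1\) generators raises the density of exceptional translates to the power \(2.48\).

In Section~\ref{sec:best} we wind the circle around \(\bbT^k\) as a closed geodesic. The geodesic is chosen \emph{after} the generators, so that passing to a neighbouring strand shifts the cell index by one of the \(u_i\). Every cube of volume \(C/p\) then contains the cells indexed by a translate of \(P_L(u)\), and one of these is occupied.

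Section~\ref{sec:typical} proves Theorem~\ref{thm:typical}. There the second map must preserve Haar measure, so we use endomorphisms of \(\bbT^k\) whose kernels are lines in \(\bbF_p^k\). Theorem~\ref{thm:kakeya} is proved in Section~\ref{sec:kakeya}.

Throughout, \(p\) is a prime, \(\Leb\) is Haar measure, and \(|\cdot|\) is the maximum norm. Implied constants may depend on \(k\) and on other fixed parameters, but never on \(N\), \(p\), or the set being dilated.

\section{Elementary estimates}\label{sec:elementary}

For \(j\in\bbF_p^d\), call \((j+[0,1)^d)/p\subset\bbT^d\) the \emph{cell} with index \(j\). For \(B\subset\bbT^d\), let \(E_p(B)\subset\bbF_p^d\) be the set of indices of the cells that miss \(B\). The first lemma is the second-moment argument of~\cite{AP}.

\begin{lemma}[Empty cells]\label{lem:empty}
    \textup{(i)} Let \(A\) be a set of \(N\) integers, and let \(z,s\) be independent and uniform on \(\bbT^d\). Then
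    \[
        \E\,\#E_p(Az+s)\le\frac{p^{2d}}N.
    \]
    \textup{(ii)} Let \(X\subset\bbT\) have \(N\) elements, and let \(0<\gamma<1\). There are \(n\in\bbZ\) and \(s\in\bbT\) with
    \[
        \#E_p(nX+s)\ll_\gamma\frac{p^2}{N}\,(pN)^\gamma.
    \]
\end{lemma}

\begin{proof}
    (i) For \(a\ne a'\), the endomorphism \((z,s)\mapsto(az+s,a'z+s)\) of \(\bbT^{2d}\) is surjective, so the points \(az+s\) are uniform and pairwise independent. The number of them in a given cell has mean \(N/p^d\) and variance at most \(N/p^d\). By Chebyshev's inequality, the cell is empty with probability at most \(p^d/N\). Sum over the \(p^d\) cells.

    (ii) Let \(\nu_m\) be the number of pairs \((x,x')\in X^2\) with \(m(x-x')=0\) in \(\bbT\). Alon and Peres~\cite{AP} proved that
    \begin{equation}\label{eq:AP}
        \nu_1+\cdots+\nu_M\ll_\gamma(MN)^{1+\gamma}
        \qquad(M\ge1);
    \end{equation}
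    see also~\cite[Section~2]{KL}. Fix \(n\) and take \(s\) uniform. By Parseval's identity, the number of \(x\in X\) with \(nx+s\) in a given cell has mean \(N/p\) and variance at most
    \[
        V_n=2\sum_{m\ge1}\min(p^{-2},m^{-2})
        \Bigl|\sum_{x\in X}e^{2\pi imnx}\Bigr|^2.
    \]
    By dominated convergence, the Ces\`aro mean of \((V_n)_{n\ge1}\) equals \(2\sum_m\min(p^{-2},m^{-2})\nu_m\). Splitting the range \(m>p\) dyadically and using~\eqref{eq:AP} bounds this by \(O_\gamma(p^{-2}(pN)^{1+\gamma})\). Choose \(n\) for which \(V_n\) obeys such a bound. Each cell is then empty with probability \(O_\gamma((pN)^{1+\gamma}/N^2)\), and some \(s\) has the required property.
\end{proof}

We use two standard facts about the successive minima \(\lambda_1\le\cdots\le\lambda_n\) of a lattice in \(\bbR^n\), taken in the maximum norm~\cite{Cassels}. Their product is at most the covolume, and the lattice has a basis of vectors of norm at most \(n\lambda_n\).

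Let \(k\ge2\). For \(u\in\bbF_p^{k-1}\), lift \((1,u)\) to a vector \(v_u\in\bbZ^k\) with first coordinate \(1\), and define
\[
    \Lambda_u=\bbZ^k+\bbZ\,\frac{v_u}{p}.
\]
This lattice has covolume \(1/p\).

\begin{lemma}[Short bases]\label{lem:basis}
    There is a set \(\mathcal U_p\subset\bbF_p^{k-1}\) with \(\#\mathcal U_p\ge\frac34p^{k-1}\) such that, for every \(u\in\mathcal U_p\), one has \(\Lambda_u=W_u\bbZ^k\) for a matrix \(W_u\) with entries \(O(p^{-1/k})\), whose inverse has entries \(O(p^{1/k})\).
\end{lemma}

\begin{proof}
    Put \(H=\frac16p^{1-1/k}\). Suppose that \(\Lambda_u\) contains a vector \(m/p\) with \(0<|m|\le H\). Then \(m\) is congruent modulo \(p\) to a nonzero multiple of \((1,u)\), so \(m\) determines \(u\). The number of integer vectors with \(0<|m|\le H\) is at most \((3H)^k=2^{-k}p^{k-1}\le\frac14p^{k-1}\).

    Let \(\mathcal U_p\) consist of the remaining \(u\). For these, \(\lambda_1>\frac16p^{-1/k}\), and hence \(\lambda_k\le6^{k-1}p^{-1/k}\). This gives the basis. Since \(|\det W_u|=1/p\), the bound for the inverse follows from Cramer's rule.
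\end{proof}

\section{Progressions in sparse sets}\label{sec:progressions}

\begin{definition}[Sum--difference exponents]\label{def:admissible}
A number \(\alpha\in(1,2]\) is \emph{admissible} if there are a finite nonempty set \(R\subset\bbZ\) and a constant \(C_0\) such that every finite \(\Gamma\subset\bbZ^2\) satisfies
\begin{equation}\label{eq:SD}
    \#\{j:(i,j)\in\Gamma\}
    \le C_0\Bigl(\max_{r\in R}\#\{i+rj:(i,j)\in\Gamma\}\Bigr)^\alpha.
\end{equation}
\end{definition}

Clearly \(2\) is admissible, with \(R=\{0,1\}\). Katz and Tao proved that \(7/4\) is admissible~\cite{KT99}, and later that every \(\alpha\in(1.6752,2]\) is admissible~\cite{KT02}; see also~\cite{GR}. They bound the number of differences \(a-b\) in terms of the projections \(a+sb\), for finitely many rational slopes \(s\ne-1\), with \(s=\infty\) standing for \(b\). To obtain~\eqref{eq:SD}, substitute \((a,b)=(i+qj,i)\), where \(q\) is a common denominator of the numbers \(1/(1+s)\).

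The \emph{arithmetic Kakeya conjecture} asserts that every \(\alpha\in(1,2]\) is admissible. It implies \(\Kak(1)\). Indeed, suppose that \(E\) contains \(t_u+Ru\) for each \(u\in\bbF_p\). Applying~\eqref{eq:SD} to the lifts of the pairs \((t_u,u)\) to \([0,p)^2\) gives \(p\ll_\alpha(\#E)^\alpha\).

For the rest of this section, fix an admissible \(\alpha\) with its data \(R,C_0\), and put
\begin{equation}\label{eq:beta}
    \beta=\frac{\alpha}{\alpha-1},\qquad L_0=1+\max_{r\in R}|r|.
\end{equation}
For \(E\subset\bbF_p\) and \(u\in\bbF_p\), write
\[
    E[u]=\{t\in\bbF_p:\ t+ru\in E\text{ for every }r\in R\}.
\]

\begin{lemma}[One generator]\label{lem:one-generator}
    For every \(0<\kappa<1\) there is \(C_1\ge1\) with the following property. If \(E\subset\bbF_p\) and \(\#E=\sigma p\), then
    \[
        \#E[u]\le C_1\sigma^\beta p
    \]
    for all but at most \(\kappa p\) values of \(u\in\bbF_p\).
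\end{lemma}

\begin{proof}
    Let \(m\ge1\) be an integer, and suppose that the set \(U=\{u:\#E[u]\ge m\}\) has at least \(\kappa p\) elements. We show that
    \begin{equation}\label{eq:m-bound}
        m\le C_1\sigma^\beta p.
    \end{equation}
    The lemma follows, since~\eqref{eq:m-bound} fails for \(m=\lfloor C_1\sigma^\beta p\rfloor+1\).

    Inequality~\eqref{eq:SD} counts each difference only once. To make use of the multiplicity \(m\), we pass to a random box in which a difference typically occurs a bounded number of times. For each \(u\in U\), fix \(S_u\subset E[u]\) with \(\#S_u=m\). Put \(\ell=\lceil p/m\rceil\le p\). Choose \(t_0,u_0\in\bbF_p\) and \(\xi\in\bbF_p\setminus\{0\}\) independently and uniformly, and set
    \[
        \Gamma=\bigl\{(i,j)\in\{0,\ldots,\ell-1\}^2:\
        u_0+\xi j\in U,\ \ t_0+\xi i\in S_{u_0+\xi j}\bigr\}.
    \]

    \medskip
    \noindent\textbf{1. Many differences survive.}
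    Let \(D\) be the number of distinct second coordinates in \(\Gamma\). Fix \(j\). The element \(u=u_0+\xi j\) is uniform and independent of \((t_0,\xi)\). Condition on a value \(u\in U\), and let \(Y\) count the indices \(0\le i<\ell\) with \(t_0+\xi i\in S_u\). Then \(\mu:=\E Y=\ell m/p\ge1\). For \(i\ne i'\), the pair \((t_0+\xi i,t_0+\xi i')\) is uniform among pairs of distinct elements. Hence
    \[
        \E[Y(Y-1)]=\ell(\ell-1)\frac{m(m-1)}{p(p-1)}\le\mu^2,
        \qquad
        \PP(Y>0)\ge\frac{\mu^2}{\mu+\mu^2}\ge\frac12.
    \]
    Summing over \(j\) gives \(\E D\ge\kappa\ell/2\). Since \(D\le\ell\),
    \begin{equation}\label{eq:D-large}
        \PP(D\ge\kappa\ell/4)\ge\kappa/4.
    \end{equation}

    \medskip
    \noindent\textbf{2. The projections are small.}
    Let
    \[
        Z=\#\{(r,n)\in R\times\bbZ:\ |n|\le L_0\ell,\ \ t_0+ru_0+\xi n\in E\}.
    \]
    If \((i,j)\in\Gamma\) and \(r\in R\), then \((r,i+rj)\) is counted by \(Z\). Thus~\eqref{eq:SD} gives \(D\le C_0Z^\alpha\). Each element \(t_0+ru_0+\xi n\) is uniform, so \(\E Z\le C_2\sigma\ell\) with \(C_2=3L_0\#R\). By Markov's inequality,
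    \begin{equation}\label{eq:Z-small}
        \PP(Z>8C_2\sigma\ell/\kappa)\le\kappa/8.
    \end{equation}

    \medskip
    \noindent\textbf{3. Comparison.}
    By~\eqref{eq:D-large} and~\eqref{eq:Z-small}, some outcome satisfies
    \[
        \frac{\kappa\ell}4\le D\le C_0Z^\alpha
        \le C_0\Bigl(\frac{8C_2\sigma\ell}{\kappa}\Bigr)^\alpha.
    \]
    Therefore \(\ell^{1-\alpha}\ll\sigma^\alpha\), that is, \(1/\ell\ll\sigma^\beta\). Since \(\ell\le2p/m\), this proves~\eqref{eq:m-bound}.
\end{proof}

\begin{proposition}[Several generators]\label{prop:generators}
    For every \(k\ge2\) there is \(c>0\) with the following property. If \(E\subset\bbF_p\) and
    \begin{equation}\label{eq:sparse}
        \#E\le c\,p^{1-\beta^{1-k}},
    \end{equation}
    then, for at least half of all \(u\in\bbF_p^{k-1}\), the set \(E\) contains no translate of \(P_{L_0}(u)\).
\end{proposition}

\begin{proof}
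    Choose \(u_1,\ldots,u_{k-1}\) independently and uniformly. Define \(E_0=E\) and \(E_i=E_{i-1}[u_i]\), and let \(\sigma_i=\#E_i/p\). Apply Lemma~\ref{lem:one-generator} with \(\kappa=1/(2k)\), conditionally on \(u_1,\ldots,u_{i-1}\). With probability at least \(1/2\),
    \[
        \sigma_i\le C_1\sigma_{i-1}^\beta\qquad(1\le i\le k-1).
    \]
    With \(C_3=C_1^{1/(\beta-1)}\ge1\), these inequalities read \(C_3\sigma_i\le(C_3\sigma_{i-1})^\beta\). Taking \(c=1/(2C_3)\), we obtain
    \[
        \sigma_{k-1}\le(C_3\sigma_0)^{\beta^{k-1}}<\frac1p,
    \]
    so \(E_{k-1}\) is empty. On the other hand,
    \[
        E_{k-1}=\{t:\ t+r_1u_1+\cdots+r_{k-1}u_{k-1}\in E
        \text{ for all }r_1,\ldots,r_{k-1}\in R\}.
    \]
    This set contains every \(t\) with \(t+P_{L_0}(u)\subset E\).
\end{proof}

\section{Closed geodesics and the best dilation}\label{sec:best}

For \(h\in\bbZ^k\) and \(B\subset\bbT\), write \(hB=\{(h_1b,\ldots,h_kb):b\in B\}\subset\bbT^k\).

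\begin{proposition}[Winding the circle]\label{prop:winding}
    Let \(k\ge2\) and \(L\ge1\), and let \(B\subset\bbT\) be finite. Suppose that, for at least half of all \(u\in\bbF_p^{k-1}\), the set \(E_p(B)\) contains no translate of \(P_L(u)\). Then there is \(h\in\bbZ^k\) with
    \[
        G(hB)\ll_k\frac{L^k}{p}.
    \]
\end{proposition}

\begin{proof}
    By Lemma~\ref{lem:basis}, we can choose \(u\in\mathcal U_p\) such that \(E_p(B)\) contains no translate of \(P_L(u)\). Write \(v=v_u\). Let \(w_1,\ldots,w_k\) be the columns of \(W_u\), and let \(M\) be the matrix with these vectors as rows.

    \medskip
    \noindent\textbf{1. Choice of the geodesic.}
    Let \(h_i\in\bbZ\) be \(p\) times the first coordinate of \(w_i\). Write \(w_i=m+jv/p\) with \(m\in\bbZ^k\) and \(j\in\bbZ\). Then \(h_i=pm_1+j\), so
    \[
        w_i-\frac{h_iv}{p}=m-m_1v\in\bbZ^k.
    \]
    Let \(e_1\) be the first coordinate vector. It follows that
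    \begin{equation}\label{eq:winding}
        M(c+\theta e_1)\equiv\frac{v\cdot c+\theta}{p}\,h\pmod{\bbZ^k}
        \qquad(c\in\bbZ^k,\ \theta\in\bbR).
    \end{equation}
    Thus \(M\) takes the unit segment from \(c\) to \(c+e_1\) onto the image, under \(b\mapsto hb\), of the cell with index \(v\cdot c\).

    \medskip
    \noindent\textbf{2. Approximation of a target.}
    Let \(t\in\bbR^k\), and choose \(c\in\bbZ^k\) with \(|c-M^{-1}t|\le1/2\). The translate \(v\cdot c+P_L(u)\) is not contained in \(E_p(B)\). Hence there is \(c'\in\bbZ^{k-1}\) with \(|c'|\le L\) such that the cell with index \(v\cdot(c+(0,c'))\) contains a point \(b\in B\). Write
    \[
        b\equiv\frac{v\cdot(c+(0,c'))+\theta}{p}\pmod1,
        \qquad0\le\theta<1.
    \]
    By~\eqref{eq:winding}, \(hb\equiv M(c+(\theta,c'))\pmod{\bbZ^k}\). The entries of \(M\) are \(O(p^{-1/k})\), so
    \[
        \|hb-t\|\le\bigl|M\bigl(c-M^{-1}t+(\theta,c')\bigr)\bigr|\ll Lp^{-1/k}.
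    \]
    Since \(t\) was arbitrary, the claim follows from~\eqref{eq:gap-def}.
\end{proof}

In the next two proofs we take \(\alpha=2.48/1.48=1.6756\ldots\). This value is admissible, and it gives
\[
    \beta=2.48,\qquad \frac1{1+\beta^{1-k}}=1-\eta_k.
\]

\begin{proof}[Proof of Theorem~\ref{thm:best}]
    The lower bound is the volume bound, and for the upper bound we may assume that \(N\) is large. Let \(c\) be the constant of Proposition~\ref{prop:generators}. By Bertrand's postulate there is a prime \(p\) with
    \[
        \tfrac12(cN)^{1-\eta_k}\le p\le(cN)^{1-\eta_k}.
    \]
    Let \(A\) be a set of \(N\) integers. Lemma~\ref{lem:empty}(i) with \(d=1\) gives \(z,s\in\bbT\) such that \(B=Az+s\) satisfies
    \[
        \#E_p(B)\le\frac{p^2}N\le c\,p^{1-\beta^{1-k}}.
    \]
    By Propositions~\ref{prop:generators} and~\ref{prop:winding}, there is \(h\in\bbZ^k\) with \(G(hB)\ll1/p\). Put \(x=hz\in\bbT^k\). Then \(hB=Ax+hs\), and so
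    \[
        G(Ax)=G(hB)\ll N^{-1+\eta_k}. \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glasner}]
    Let \(N=\#X\) be large, and fix \(0<\gamma'<1/2\). Choose a prime \(p\) between one half of \((c'N^{1-2\gamma'})^{1-\eta_k}\) and this number, where \(c'>0\) is a small constant. Then \(p\le N\). Lemma~\ref{lem:empty}(ii) gives \(B=nX+s\) with
    \[
        \#E_p(B)\ll_{\gamma'}p^2N^{-1+2\gamma'}\le c'p^{1-\beta^{1-k}}.
    \]
    For small enough \(c'\), condition~\eqref{eq:sparse} holds. As above, there is \(h\in\bbZ^k\) with
    \[
        G\bigl((nh)X\bigr)=G(hB)\ll N^{-(1-2\gamma')/(1+\beta^{1-k})}.
    \]
    If \(\gamma'\) is small in terms of \(k,\gamma\), and \(C_{k,\gamma}\) is large, then the hypothesis on \(N\) gives \(G((nh)X)<(2\varepsilon)^k\). Take \(n_i=nh_i\).
\end{proof}

\begin{remark}
Any admissible \(\alpha\) gives both theorems with \(2.48\) replaced by \(\alpha/(\alpha-1)\). The trivial value \(\alpha=2\) already yields \(\eta_k=1/(1+2^{k-1})\).
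\end{remark}

\section{Finite field lines and typical dilations}\label{sec:typical}

Ellenberg, Oberlin and Tao~\cite{EOT}, extending Dvir's theorem~\cite{Dvir}, proved the Kakeya maximal estimate over finite fields. It states that every \(f:\bbF_p^k\to[0,\infty)\) satisfies
\[
    \sum_{\omega}\Bigl(\max_{\ell\parallel\omega}\sum_{j\in\ell}f(j)\Bigr)^k
    \ll_k p^{k-1}\sum_{j\in\bbF_p^k}f(j)^k,
\]
where \(\omega\) runs over directions and \(\ell\) over affine lines. In particular, if \(E\subset\bbF_p^k\) contains lines in \(D\) distinct directions, then
\begin{equation}\label{eq:EOT}
    pD\ll_k\#E.
\end{equation}

\begin{proposition}[Probability of a large gap]\label{prop:tail}
    For every \(k\ge2\) there is \(C\) such that, for every set \(A\) of \(N\) integers and every prime \(p\),
    \begin{equation}\label{eq:tail}
        \Leb\{x\in\bbT^k:\ G(Ax)>Cp^{1-k}\}\ll_k\frac{p^k}{N}.
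    \end{equation}
\end{proposition}

\begin{proof}
    \noindent\textbf{1. A family of endomorphisms.}
    For \(u\in\mathcal U_p\), put \(T_u=W_u^{-1}\). This matrix maps \(\Lambda_u\supset\bbZ^k\) onto \(\bbZ^k\), so it has integer entries. It therefore induces a surjective, measure-preserving endomorphism of \(\bbT^k\), which sends \(v_u/p\) to \(0\). By Lemma~\ref{lem:basis}, there is \(C_4=C_4(k)\) with
    \[
        |T_uy|\le C_4p^{1/k}|y|\qquad(y\in\bbR^k).
    \]
    Take \(C=(2C_4)^k\), and let \(\mathcal X\) be the set in~\eqref{eq:tail}.

    \medskip
    \noindent\textbf{2. A gap produces an empty line.}
    Let \(z,s\in\bbT^k\), and suppose that \(T_uz\in\mathcal X\). We claim that \(E_p(Az+s)\) contains a line in the direction \((1,u)\).

    The set \(T_u(Az+s)\) is a translate of \(A(T_uz)\). Since \(T_u\) is surjective, there is \(y\in\bbT^k\) with
    \begin{equation}\label{eq:hole}
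        \|T_u(az+s-y)\|>C_4p^{-1+1/k}\qquad(a\in A).
    \end{equation}
    Let \(j\) be the index of the cell containing \(y\). If \(az+s\) lay in the cell with index \(j+nv_u\), for some \(a\in A\) and \(n\in\bbZ\), then
    \[
        az+s-y\equiv\frac{nv_u}{p}+e\pmod{\bbZ^k},\qquad|e|\le\frac1p.
    \]
    Applying \(T_u\) would contradict~\eqref{eq:hole}. This proves the claim.

    \medskip
    \noindent\textbf{3. Averaging.}
    Take \(z,s\) independent and uniform, and let \(D\) be the number of \(u\in\mathcal U_p\) with \(T_uz\in\mathcal X\). Each \(T_uz\) is uniform, so \(\E D\ge\frac34p^{k-1}\Leb(\mathcal X)\). The directions \((1,u)\) are distinct. By the claim, \eqref{eq:EOT} and Lemma~\ref{lem:empty}(i),
    \[
        \tfrac34p^k\Leb(\mathcal X)\le p\,\E D
        \ll\E\,\#E_p(Az+s)\le\frac{p^{2k}}N.
    \]
    This is~\eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
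    For each large \(m\), choose a prime \(p_m\) with \(p_m^k\asymp2^mm^{-k/(k-1)}\). Apply Proposition~\ref{prop:tail} with \(p=p_m\) to the first \(2^m\) terms of the sequence. The exceptional set has measure \(O(m^{-k/(k-1)})\), which is summable. By the Borel--Cantelli lemma, for almost every \(x\) and all large \(m\),
    \[
        G_{2^m}(x)\le Cp_m^{1-k}\ll m\,2^{-m(1-1/k)}.
    \]
    If \(2^m\le N<2^{m+1}\), then \(G_N(x)\le G_{2^m}(x)\), and~\eqref{eq:typical} follows.
\end{proof}

\section{Long progressions: the optimal exponent}\label{sec:kakeya}

\subsection{From progressions to small gaps}

\begin{proof}[First implication in Theorem~\ref{thm:kakeya}]
    Assume \(\Kak(k-1)\) and fix \(0<\varepsilon<1\). Let \(A\) be a set of \(N\) integers, with \(N\) large. Choose a prime \(p\asymp N^{1/(1+\varepsilon)}\) with \(p^{1+\varepsilon}\le N\). By Lemma~\ref{lem:empty}(i), there is a set \(B=Az+s\subset\bbT\) for which \(E=E_p(B)\) has at most \(p^{1-\varepsilon}\) elements. Put
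    \[
        \varepsilon'=\frac{\varepsilon}{2k},\qquad L=p^{\varepsilon'},
    \]
    and let \(U\) be the set of \(u\in\bbF_p^{k-1}\) such that \(E\) contains a translate of \(P_L(u)\).

    Suppose that \(U\) has density more than \(1/2\). Then \(m\) independent random translates of \(U\) miss a given point with probability less than \(2^{-m}\). Hence \(\bbF_p^{k-1}\) is covered by translates \(U+w_1,\ldots,U+w_m\) with \(m=O(\log p)\). Since \(P_L(u+w)\subset P_L(u)+P_L(w)\), the set
    \[
        E'=\bigcup_{i=1}^m\bigl(E+P_L(w_i)\bigr)
    \]
    contains a translate of \(P_L(u)\) for every \(u\in\bbF_p^{k-1}\). But for large \(p\),
    \[
        \#E'\le m(3L)^{k-1}p^{1-\varepsilon}<p^{1-\varepsilon'},
    \]
    contrary to \(\Kak(k-1)\).

    Thus Proposition~\ref{prop:winding} applies. With \(x=hz\), it gives \(G(Ax)\ll L^k/p=p^{-1+\varepsilon/2}\). Since \(\varepsilon\) was arbitrary, \(\cG_k(N)=N^{-1+o(1)}\).
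\end{proof}

\subsection{From small gaps to progressions}

For the converse, we show that the complement of a set containing many progressions has no good dilate.

\begin{proposition}[Complements of Kakeya sets]\label{prop:converse}
    Suppose that a proper subset \(E\subset\bbF_p\) contains a translate of \(P_L(u)\) for every \(u\in\bbF_p^{k+1}\). Let
    \[
        A=\{a\in\bbZ:\ 0\le a<p,\ \ a\bmod p\notin E\}.
    \]
    Then \(G(Ax)\gg_kL/p\) for every \(x\in\bbT^k\).
\end{proposition}

\begin{proof}
    Lift \(x\) to \(\bbR^k\), and define \(\delta>0\) by \(G(Ax)=(2\delta)^k\). Every point of \(\bbT^k\) is within \(\delta\) of \(Ax\). Consider the lattice
    \[
        \Lambda=\Bigl\{\Bigl(\frac ap,\frac{ax-m}{\delta}\Bigr):\
        a\in\bbZ,\ m\in\bbZ^k\Bigr\}\subset\bbR^{k+1},
    \]
    whose covolume is \(1/(p\delta^k)\).

    \medskip
    \noindent\textbf{1. A bounded basis.}
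    Given \((s,y)\in\bbR\times\bbR^k\), put \(a_0=\lfloor ps\rfloor\) and choose \(a\in A\) with \(\|(a_0+a)x-\delta y\|\le\delta\). This yields a point of \(\Lambda\) within distance \(1\) of \((s,y)\). Apply this to \(k+2\) times each coordinate vector. The resulting lattice points form a strictly diagonally dominant matrix, so they are linearly independent. Hence all successive minima of \(\Lambda\) are at most \(k+3\), and \(\Lambda\) has a basis \(w_1,\ldots,w_{k+1}\) with \(|w_i|\ll1\).

    By Cramer's rule, the coordinates in this basis of any lattice vector of norm at most \(1\) are bounded by \(C_5p\delta^k\), where \(C_5=C_5(k)\).

    \medskip
    \noindent\textbf{2. A target that is hard to approximate.}
    Let \(u_i\in\bbZ\) be \(p\) times the first coordinate of \(w_i\). Choose an integer \(0\le t<p\) with \(t+P_L(u)\subset E\) modulo \(p\). There is \(a\in A\) with \(\|ax-tx\|\le\delta\). So \(\Lambda\) contains a vector of norm at most \(1\) whose first coordinate is \((a-t)/p\). Consequently,
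    \[
        a-t=c_1u_1+\cdots+c_{k+1}u_{k+1},
        \qquad c_i\in\bbZ,\quad|c_i|\le C_5p\delta^k.
    \]
    Since \(a\bmod p\notin E\), we must have \(C_5p\delta^k>L\). This gives \(G(Ax)\gg L/p\).
\end{proof}

\begin{proof}[Second implication in Theorem~\ref{thm:kakeya}]
    Suppose that \(\Kak(k+1)\) fails. Then there are \(0<\varepsilon<1\) and arbitrarily large primes \(p\) for which Proposition~\ref{prop:converse} applies with \(L=p^\varepsilon\) and \(\#E<p^{1-\varepsilon}\). For large \(p\), the resulting set \(A\) has \(N\in[p/2,p]\) elements. Therefore
    \[
        \cG_k(N)\gg N^{-1+\varepsilon}
    \]
    for infinitely many \(N\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADMPT}
N.~Alon, M.~Dietzfelbinger, P.~B. Miltersen, E.~Petrank and G.~Tardos,
Linear hash functions, \emph{J. ACM} 46 (1999), 667--683.

\bibitem{AP}
N.~Alon and Y.~Peres,
Uniform dilations, \emph{Geom. Funct. Anal.} 2 (1992), 1--28.

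\bibitem{BP}
D.~Berend and Y.~Peres,
Asymptotically dense dilations of sets on the circle,
\emph{J. London Math. Soc.} (2) 47 (1993), 1--17.

\bibitem{Bourgain91}
J.~Bourgain,
Besicovitch type maximal operators and applications to Fourier analysis,
\emph{Geom. Funct. Anal.} 1 (1991), 147--187.

\bibitem{BourgainM}
J.~Bourgain,
Remarks on Montgomery's conjectures on Dirichlet sums,
in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1469, Springer, 1991, 153--165.

\bibitem{Cassels}
J.~W.~S. Cassels,
\emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{CT}
S.~Chow and N.~Technau,
Dispersion and Littlewood's conjecture, \emph{Adv. Math.} 447 (2024).

\bibitem{Dvir}
Z.~Dvir,
On the size of Kakeya sets in finite fields,
\emph{J. Amer. Math. Soc.} 22 (2009), 1093--1097.

\bibitem{EOT}
J.~S. Ellenberg, R.~Oberlin and T.~Tao,
The Kakeya set and maximal conjectures for algebraic varieties over finite fields,
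\emph{Mathematika} 56 (2010), 1--25.

\bibitem{Glasner}
S.~Glasner,
Almost periodic sets and measures on the torus,
\emph{Israel J. Math.} 32 (1979), 161--172.

\bibitem{GR}
B.~Green and I.~Z. Ruzsa,
On the arithmetic Kakeya conjecture of Katz and Tao,
\emph{Period. Math. Hungar.} 78 (2019), 135--151.

\bibitem{KT99}
N.~H. Katz and T.~Tao,
Bounds on arithmetic projections, and applications to the Kakeya conjecture,
\emph{Math. Res. Lett.} 6 (1999), 625--630.

\bibitem{KT02}
N.~H. Katz and T.~Tao,
New bounds for Kakeya problems, \emph{J. Anal. Math.} 87 (2002), 231--263.

\bibitem{KL}
M.~Kelly and T.~H. L\^e,
Uniform dilations in higher dimensions,
\emph{J. London Math. Soc.} (2) 88 (2013), 925--940.

\bibitem{KRS}
S.~V. Konyagin, I.~Z. Ruzsa and W.~Schlag,
On uniformly distributed dilates of finite integer sequences,
\emph{J. Number Theory} 82 (2000), 165--187.

\bibitem{ORW}
O.~Ordentlich, O.~Regev and B.~Weiss,
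New bounds on the density of lattice coverings,
\emph{J. Amer. Math. Soc.} 35 (2022), 295--308.

\bibitem{PY1}
Y.~Peres and B.~Yang,
Maximal gaps for dilated lacunary integer sequences, arXiv:2606.28860, 2026.

\bibitem{PY2}
Y.~Peres and B.~Yang,
Maximal volume of convex bodies avoiding random points and lacunary dilates,
arXiv:2610.09790, 2026.

\bibitem{PZ}
C.~Pohoata and D.~Zakharov,
Generalized arithmetic Kakeya, arXiv:2411.13395, 2024.

\bibitem{Rogers}
C.~A. Rogers,
Lattice coverings of space, \emph{Mathematika} 6 (1959), 33--39.

\bibitem{Stefanescu}
E.~Stefanescu,
The dispersion of dilated lacunary sequences, with applications in multiplicative Diophantine approximation,
\emph{Adv. Math.} 461 (2025).

\end{thebibliography}

\end{document}
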